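\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}

\title[Rainbow--free $3$--colorings: an elementary proof]{Rainbow--free $3$--colorings of abelian groups of odd order: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montejano and Serra described all $3$--colorings of a finite abelian group of odd order in which no $3$--term arithmetic progression receives three colors. Their proof rests on the inverse theorems of Kneser, Kemperman and Grynkiewicz. We give a short proof of the full characterization which uses no induction and no external result.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$3$--coloring} of an abelian group $G$ is a partition of $G$ into color classes $A,B,C$. A \emph{progression} will always be an ordered triple $(s-d,s,s+d)$ with $s,d\in G$. It is \emph{rainbow} if it meets all three classes, and a coloring without such a progression is \emph{rainbow--free}. Questions about these colorings are arithmetic counterparts of the anti--Ramsey problems of Erd\H{o}s, Simonovits and S\'os~\cite{ess}. They were taken up by Jungi\'c, Licht, Mahdian, Ne\v{s}et\v{r}il and Radoi\v{c}i\'c~\cite{jlmnr}, both for the integers and for cyclic groups.

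For the interval $[1,n]$, Axenovich and Fon-Der-Flaass~\cite{af} proved that a rainbow--free coloring has a class with fewer than $(n+4)/6$ elements. For $\Z/n\Z$ the answer depends on the prime factors of $n$, and an exact formula was conjectured in~\cite{jnr}. Montejano and Serra~\cite{ms} settled this conjecture. Their main result is a complete description of the rainbow--free colorings of abelian groups of odd order.

To state it we need a little notation. For $X,Y\subseteq G$ we write $X+Y$ and $X-Y$ for the sets of sums and of differences, and we put $2\cdot X=\{2x:x\in X\}$ and $-X=\{-x:x\in X\}$. Given a subgroup $H$, a set is \emph{$H$--periodic} if it is a (possibly empty) union of cosets of $H$.

\begin{theorem}[Montejano and Serra {\cite[Theorem 3]{ms}}]\label{thm:main}
A $3$--coloring with nonempty classes of a finite abelian group $G$ of odd order is rainbow--free if and only if, after a translation and a suitable naming $A,B,C$ of the classes, some proper subgroup $H<G$ has the following properties:
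\begin{enumerate}
\item[{\rm (i)}] $H$ contains $A$ and contains no rainbow progression;
\item[{\rm (ii)}] the sets $\widetilde B=B\setminus H$ and $\widetilde C=C\setminus H$ are $H$--periodic;
\item[{\rm (iii)}] $\widetilde B=-\widetilde B=2\cdot\widetilde B$ and $\widetilde C=-\widetilde C=2\cdot\widetilde C$.
\end{enumerate}
\end{theorem}

The proof in~\cite{ms}, the only earlier one we know, is an induction on the number of prime factors of $|G|$, with the prime case derived from results in~\cite{jlmnr}. It starts from the inequality $|A+B|\le |A|+|B|$, applies the theorems of Kneser~\cite{kneser}, Kemperman~\cite{kemperman} and Grynkiewicz~\cite{gry}, and examines each of the structures that these theorems allow. The later work of Huicochea and Montejano~\cite{hm} on other equations in $\Z/p\Z$ also goes through inverse theorems for sumsets.

The proof given here works with difference sets and needs none of these results. A double count shows that a smallest class $A$ has $A-A\ne G$. Looking at the missing differences, we then find a class which lies in a coset of a proper subgroup. Conditions (ii) and (iii) follow by reflecting in the points of that class.

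Some of the ingredients have precedents. Colors which miss a difference are the group analogue of the \emph{solitary} colors of an interval, those never given to two consecutive integers, used in~\cite{af} and by Axenovich and Martin~\cite{am}. In particular, Lemma~\ref{lem:neighbors} is a version of \cite[Lemma 5]{am}. Identity~\eqref{eq:count} is a count of color patterns in the style of~\cite{ccs,ms2}. The plan of first confining one class to a coset comes from~\cite[Lemma 4]{ms}, and the easy direction of the theorem is verified essentially as in~\cite{ms}. Everything we use is proved below.

Section~\ref{sec:tools} contains two local lemmas. Section~\ref{sec:small} treats the smallest color class, and Section~\ref{sec:coset} finds a class inside a proper coset. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} and recall how the conjectured formula follows from it for groups of odd order.

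\section{Some tools}\label{sec:tools}

In Sections~\ref{sec:tools}--\ref{sec:coset}, $G$ is a finite abelian group of odd order with a rainbow--free coloring whose classes $A,B,C$ are nonempty. The letters $X,Y,Z$ stand for the three classes in an arbitrary order. Doubling is an automorphism of $G$, and we write $x\mapsto x/2$ for its inverse. We abbreviate $(S+d)\cup(S-d)$ to $S\pm d$, and for a class $Z$ we put
$$
Z_d=\{u\in G:\ u\in Z\text{ and }u+d\in Z\}.
$$
Thus $Z_d\neq\emptyset$ if and only if $d\in Z-Z$.

We use the hypothesis on the coloring in the following form: \emph{if a progression has one term in $X$ and one in $Y$, then its remaining term is in $X\cup Y$.}

\begin{lemma}\label{lem:halving}
If $s\in X$ and $s-d,\,s+d\in Y$, then
$$
Z_d+s=2\cdot Z_{d/2}.
$$
\end{lemma}

\begin{proof}
Let $u+s=2v$. We have to show that the pair $\{u,u+d\}$ lies in $Z$ if and only if the pair $\{v,v+d/2\}$ does. Consider the four progressions
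$$
\begin{array}{ll}
(s,\ v,\ u), & (s,\ v+d/2,\ u+d),\\[2pt]
(s-d,\ v,\ u+d),\qquad & (s+d,\ v+d/2,\ u).
\end{array}
$$
Those in the first row begin in $X$ and those in the second row begin in $Y$. In each progression the last two terms come one from each pair, and every member of either pair occurs in both rows. Hence, if one pair lies in $Z$, the other lies in $(X\cup Z)\cap(Y\cup Z)=Z$.
\end{proof}

\begin{lemma}\label{lem:neighbors}
If $d\notin X-X$, then $X\pm d\subseteq Y$ or $X\pm d\subseteq Z$.
\end{lemma}

\begin{proof}
For $x\in X$, the points $x-d$ and $x+d$ are outside $X$, so they have the same color. Suppose that this color is $Y$ for some $x\in X$ and $Z$ for some $x'\in X$. For $e\in\{d,-d\}$, the point $(x+x'+e)/2$ is the midpoint of $x+e\in Y$ and $x'\in X$, and also the midpoint of $x\in X$ and $x'+e\in Z$. It therefore lies in $(X\cup Y)\cap(X\cup Z)=X$. The two points of $X$ so obtained differ by $d$, a contradiction.
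\end{proof}

\section{The smallest color class}\label{sec:small}

By Lemma~\ref{lem:halving}, a progression which alternates between $B$ and $C$ turns a pair in $A$ with the same difference into another pair in $A$. When $A$ is smallest, there are too many alternating progressions for $A$ to contain every difference.

\begin{lemma}\label{lem:small}
If $|A|\le\min\{|B|,|C|\}$, then $A-A\neq G$.
\end{lemma}

\begin{proof}
Write $t(BCB)$ for the number of progressions in $B\times C\times B$, and similarly for other patterns. A progression is determined by its terms in any two positions, and these can be chosen freely. Placing an element of $B$ and an element of $C$ in positions $(1,2)$, $(2,3)$ and $(1,3)$ gives, respectively,
\begin{align*}
t(BCB)+t(BCC)&=|B||C|,\\
t(BBC)+t(CBC)&=|B||C|,\\
t(BBC)+t(BCC)&=|B||C|.
\end{align*}
Adding the first two equations and subtracting the third, we get
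\begin{equation}\label{eq:count}
t(BCB)+t(CBC)=|B||C|.
\end{equation}

Suppose that $A-A=G$. Given $d\ne0$, fix $u\in A_d$. If $(s-d,s,s+d)$ has pattern $BCB$ or $CBC$, then $u+s\in 2\cdot A_{d/2}$ by Lemma~\ref{lem:halving}, which leaves at most $|A_{d/2}|$ choices for $s$. No progression with $d=0$ has either pattern, so \eqref{eq:count} yields
$$
|B||C|\le\sum_{d\ne0}|A_{d/2}|=|A|(|A|-1).
$$
This contradicts $|A|\le\min\{|B|,|C|\}$.
\end{proof}

\section{A color class in a proper coset}\label{sec:coset}

\begin{lemma}\label{lem:coset}
There is a color class $X$ such that $X-X$ does not generate $G$.
\end{lemma}

\begin{proof}
Suppose that each of the three difference sets generates $G$. Let $A$ be a smallest class and put $D=A-A$. By Lemma~\ref{lem:small} we have $D\neq G$.

Take any $d\notin D$. By Lemma~\ref{lem:neighbors}, we can call the other two classes $Y$ and $Z$ in such a way that $A\pm d\subseteq Y$. Lemma~\ref{lem:halving} then gives
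$$
Z_d+a=2\cdot Z_{d/2}\qquad\text{for every }a\in A.
$$
The right side does not depend on $a$. Hence $Z_d$ is invariant under translation by the elements of $A-A$, and so by all elements of $G$. Since $Z_d\subseteq Z\ne G$, it follows that $Z_d=\emptyset$. In other words, $Z\pm d$ is disjoint from $Z$. It is also disjoint from $A$, because $A\pm d\subseteq Y$. Therefore
$$
(A\cup Z)\pm d\subseteq Y.
$$
In particular $|Y|\ge|A|+|Z|$. So $Y$ is the unique largest class, and it does not depend on $d$. Naming this class $C$ and writing $U=A\cup B$, we have shown that
\begin{equation}\label{eq:shift}
U\pm d\subseteq C\qquad\text{for every }d\notin D.
\end{equation}

We draw two consequences for $d\notin D$. First, $d\notin U-U$. Second, by \eqref{eq:shift} we may apply Lemma~\ref{lem:halving} to any $b\in B$, obtaining $2\cdot A_{d/2}=A_d+b=\emptyset$, so that $d/2\notin D$. These two statements say that
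$$
U-U\subseteq D\qquad\text{and}\qquad 2\cdot D\subseteq D.
$$
Finally $A+B\subseteq 2\cdot U$, since the midpoint of a point of $A$ and a point of $B$ lies in $U$. Hence
$$
D+(B-B)=(A+B)-(A+B)\subseteq 2\cdot(U-U)\subseteq 2\cdot D\subseteq D.
$$
As $D$ is nonempty and $B-B$ generates $G$, this forces $D=G$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $G$ be a finite abelian group of odd order, colored with three nonempty classes. Translations preserve the property of being rainbow--free, so the two propositions below together give Theorem~\ref{thm:main}. In both we use that $2\cdot H=H$ for every subgroup $H$, so that $2x\in H$ if and only if $x\in H$.

\begin{proposition}\label{prop:if}
If conditions {\rm (i)--(iii)} hold for a subgroup $H$, then the coloring is rainbow--free.
\end{proposition}

\begin{proof}
A rainbow progression has a term $a\in A\subseteq H$. If a second term were in $H$, the third would be too, contrary to (i). So the other two terms $x,y$ lie outside $H$. If $a$ is the middle term, then $y\in -x+H$. Otherwise we may take $x$ to be the middle term, and then $y\in 2x+H$. In both cases (ii) and (iii) show that $x$ and $y$ have the same color, a contradiction.
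\end{proof}

\begin{proposition}\label{prop:onlyif}
If the coloring is rainbow--free then, after a translation and a suitable naming of the classes, conditions {\rm (i)--(iii)} hold for a proper subgroup $H$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coset} we can name the classes so that $A-A$ generates a proper subgroup $H$. Translate so that $0\in A$. Then $A$ is contained in $H$ and generates it, and (i) holds.

Let $x\notin H$ and $a\in A$. The points $2a-x$ and $2x$ are outside $H$, hence outside $A$. Since the progressions $(x,a,2a-x)$ and $(0,x,2x)$ are not rainbow, both points have the color of $x$. Thus the bijections
$$
x\mapsto 2a-x\quad(a\in A)\qquad\text{and}\qquad x\mapsto 2x
$$
map each of the finite sets $\widetilde B$ and $\widetilde C$ into itself, and hence onto itself. Taking $a=0$ gives (iii). Following $x\mapsto -x$ by $x\mapsto 2a-x$, we see that both sets are invariant under translation by $2a$ for every $a\in A$. These elements generate $2\cdot H=H$, which gives (ii).
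\end{proof}

For completeness we recall how the formula conjectured in~\cite{jnr} is deduced in \cite[Corollary 1]{ms} for groups of odd order. Cyclic groups of even order are treated separately in~\cite{ms}, and we do not revisit them. Let $\mathcal P_0$ be the set of odd primes $r$ such that $-1$ and $2$ generate $(\Z/r\Z)^{*}$, and let $\mathcal P_1$ consist of the other odd primes.

\begin{corollary}[Montejano and Serra]
Let $G$ be an abelian group of odd order $n>1$. Let $p$ and $q$ be the least prime factors of $n$ in $\mathcal P_0$ and $\mathcal P_1$ respectively, with value $\infty$ if there is none. The maximum of $\min\{|A|,|B|,|C|\}$ over all rainbow--free $3$--colorings of $G$, empty classes being allowed, is
$$
\left\lfloor\frac{n}{\min\{2p,q\}}\right\rfloor .
$$
\end{corollary}

\begin{proof}
For the upper bound we may assume that no class is empty. Let $k>1$ be the index of the subgroup $H$ in Theorem~\ref{thm:main}, so that $|A|\le n/k$. If $k\ge\min\{2p,q\}$ we are done. Otherwise all prime factors of $k$ are in $\mathcal P_0$ and $k<2p$, so $k$ is itself a prime in $\mathcal P_0$. Then $G\setminus H$ is monochromatic by (ii) and (iii). Two classes therefore lie in $H$, and one of them has at most $n/(2k)\le n/(2p)$ elements.

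For the lower bound, if $p<\infty$, take $H$ of index $p$, split it as evenly as possible into $A$ and $B$, and let $C=G\setminus H$. If $q<\infty$, take a homomorphism of $G$ onto $\Z/q\Z$. Let $A=H$ be its kernel, $B$ the preimage of the multiplicative group generated by $-1$ and $2$, and $C$ the rest of $G$. The smallest classes of these colorings have $\lfloor n/(2p)\rfloor$ and $n/q$ elements respectively. Both colorings are rainbow--free, by Proposition~\ref{prop:if} or because a class is empty.
\end{proof}

\begin{thebibliography}{99}

\bibitem{af} M. Axenovich and D. Fon-Der-Flaass, On rainbow arithmetic progressions, \emph{Electron. J. Combin.} 11 (2004), R1.

\bibitem{am} M. Axenovich and R. Martin, Sub-Ramsey numbers for arithmetic progressions, \emph{Graphs Combin.} 22 (2006), 297--309. Numbering as in arXiv:1605.06570.

\bibitem{ccs} P. Cameron, J. Cilleruelo and O. Serra, On monochromatic solutions of equations in groups, \emph{Rev. Mat. Iberoam.} 23 (2007), 385--395.

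\bibitem{ess} P. Erd\H{o}s, M. Simonovits and V. T. S\'os, Anti-Ramsey theorems, in \emph{Infinite and Finite Sets (Keszthely, 1973)}, North-Holland, 1975, 633--643.

\bibitem{gry} D. J. Grynkiewicz, A step beyond Kemperman's structure theorem, \emph{Mathematika} 55 (2009), 67--114.

\bibitem{hm} M. Huicochea and A. Montejano, The structure of rainbow-free colorings for linear equations on three variables in $\Z_p$, \emph{Integers} 15A (2015), A8.

\bibitem{jlmnr} V. Jungi\'c, J. Licht, M. Mahdian, J. Ne\v{s}et\v{r}il and R. Radoi\v{c}i\'c, Rainbow arithmetic progressions and anti-Ramsey results, \emph{Combin. Probab. Comput.} 12 (2003), 599--620.

\bibitem{jnr} V. Jungi\'c, J. Ne\v{s}et\v{r}il and R. Radoi\v{c}i\'c, Rainbow Ramsey theory, \emph{Integers} 5(2) (2005), A09.

\bibitem{kemperman} J. H. B. Kemperman, On small sumsets in an abelian group, \emph{Acta Math.} 103 (1960), 63--88.

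\bibitem{kneser} M. Kneser, Absch\"atzung der asymptotischen Dichte von Summenmengen, \emph{Math. Z.} 58 (1953), 459--484.

\bibitem{ms} A. Montejano and O. Serra, Rainbow-free $3$-colorings of abelian groups, \emph{Electron. J. Combin.} 19(1) (2012), P45. Numbering as in arXiv:1104.0194.

\bibitem{ms2} A. Montejano and O. Serra, Counting patterns in colored orthogonal arrays, arXiv:1104.0190.

\end{thebibliography}

\end{document}
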